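\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\uDer}{\underline{\Der}}
\newcommand{\Alg}{\text{-}\mathrm{Alg}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{An injective resolution of the sheaf of derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Wise's theorem that, in any topos, the cotangent complex represents the cohomology of the sheaf of derivations on the site of algebras.  Homomorphisms out of Andr\'e's bar complex provide an explicit injective resolution of that sheaf, and the theorem is read off from the resolution.  No \v{C}ech cohomology, hypercovers, or acyclicity theorems for morphisms of sites are needed.
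\end{abstract}

\section{Introduction}
\label{sec:intro}

If $B = A[x_1, \ldots, x_k]$, then a derivation of $B$ into a module $J$ is a list of $k$ elements of $J$, and every square-zero extension of the $A$-algebra $B$ splits.  For a general algebra, the failure of such statements is measured by the groups $\Ext^p(\bL_{B/A}, J)$.  One therefore expects these groups to be the cohomology of the sheaf of derivations, taken in a topology where every algebra is locally a polynomial ring.

Topologies of this kind were introduced by Quillen~\cite{Q} and Rim~\cite{Rim} for ordinary rings and by Gaitsgory~\cite{Ga} for quasi-coherent algebras.  Wise~\cite{W} defined one for rings in an arbitrary topos, and his main theorem \cite[Theorem~4]{W} identifies the resulting cohomology with that of Illusie~\cite{Illusie}.

Wise's argument has two stages.  He first computes the cohomology of a free algebra $A[S]$, where $S$ is any sheaf of sets, by following higher direct images along three morphisms of sites.  He then applies the spectral sequence of a hypercover to the standard resolution.  The first stage assumes that $S \mapsto A[S]$ is left exact, and it is not; see~\cite[Section~2]{H1}.  Herr and Wise repaired the proof in the appendix to~\cite{H2}.  As the introduction to that paper explains, the repair supplies a vanishing theorem from which the comparison follows as before, and it requires simplicial algebra in the form of \v{C}ech cohomology.

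In this paper we replace both stages by writing down an injective resolution.  The key observation is that Wise's covers are exactly the families that remain epimorphic under all of the functors $C \mapsto C^k$.  These functors \emph{are} left exact.  It follows formally that functions on $C^k$ with values in an injective module form an injective sheaf.  So we only have to resolve the module of differentials by free modules on powers of $C$, and a bar complex does that.  The whole proof consists of this observation, two contracting homotopies, and one double complex.  It takes only definitions from~\cite{W}, and nothing from \cite{H1,H2}.

The bar complex we use is Andr\'e's~\cite{Andre}.  For ordinary rings, its comparison with the standard resolution is classical \cite{Andre,BB,Ulmer}; Lemmas~\ref{lem:free} and~\ref{lem:cotangent} are the sheaf versions of that comparison, and we prove them in full.  A related description of the cotangent complex, as homology of a category of polynomial algebras, is developed in~\cite{Stacks}.  Resolutions by free modules on powers of an object are also familiar from the work of Mac~Lane, Breen, and Deligne on abelian groups.  What we add is Lemma~\ref{lem:injective}, and its use to turn Andr\'e's complex into an injective resolution on Wise's site.

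\section{Summary of results}
\label{sec:summary}

Let $A \rightarrow B$ be a homomorphism of commutative rings in a topos $E$, and let $J$ be a $B$-module.  The site $A\Alg/B$, its projection $v$ to $E$, and the sheaf $\uDer_A(B,J)$ are recalled in Section~\ref{sec:site}.  In Sections~\ref{sec:site}--\ref{sec:resolution} we prove
\begin{theorem*}
  There is an isomorphism $Rv_\ast \uDer_A(B,J) \simeq R\uHom_B(\bL_{B/A}, J)$ in the derived category of $B$-modules.
\end{theorem*}
\noindent We impose no finiteness or flatness hypotheses, and $E$ need not have enough points.  For a morphism of schemes $f : X \rightarrow Y$ and any $\cO_X$-module $J$, the theorem gives
\begin{equation*}
  \Ext^p(\bL_{X/Y}, J) = H^p\bigl(f^{-1}\cO_Y\Alg/\cO_X,\ \uDer_{f^{-1}\cO_Y}(\cO_X, J)\bigr) .
\end{equation*}

The other three theorems of~\cite{W} interpret these groups for $p \leq 2$ by torsors and gerbes.  For completeness we prove them in Section~\ref{sec:deformations}.  That section plays no part in the proof of the theorem above.

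\section{Review of topoi and the cotangent complex}
\label{sec:review}

A site is always assumed to have a set of topological generators.  We write $E$ also for the final object of a topos $E$, and we indicate restriction to $E/U$ by a subscript $U$.  Two general facts will be used.

\begin{enumerate}
\item[(a)] Let $\mathcal{S}$ be a site with finite limits and $F$ a topos.  A left exact functor $u : \mathcal{S} \rightarrow F$ that takes covering families to epimorphic families determines a morphism of topoi $e : F \rightarrow \widetilde{\mathcal{S}}$.  We have $e_\ast G = \Hom_F(u(-), G)$, and $e^\ast$ extends $u$ \cite[IV.4.9.4]{SGA4}.
\item[(b)] For a morphism of topoi $e$ and a ring $R$ on its target, $e_\ast$ takes injective $e^\ast R$-modules to injective $R$-modules.  Restriction from $E$ to $E/X$ also preserves injective modules.  In each case the functor has an exact left adjoint, namely $e^\ast$ in the first and extension by zero \cite[IV.11.3.1]{SGA4} in the second.
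\end{enumerate}
As usual, the cohomology and the higher direct images of a module can be computed from a resolution by injective modules \cite[Expos\'e~V]{SGA4}.

The \emph{standard resolution} $P_\bullet \rightarrow B$ is the augmented simplicial $A$-algebra with $P_0 = A[B]$ and $P_{p+1} = A[P_p]$.  On the underlying sheaves of sets it has an extra degeneracy, given by the inclusions of variables $B \rightarrow P_0 \rightarrow P_1 \rightarrow \cdots$ \cite[I.1.5.3]{Illusie}.  By definition \cite[II.1.2.3]{Illusie},
\begin{equation*}
  \bL_{B/A} = \Omega_{P_\bullet/A} \otimes_{P_\bullet} B .
\end{equation*}

\section{Injective sheaves on the site of algebras}
\label{sec:site}

An object of $A\Alg/B$ is a pair $(U,C)$, with $U \in E$ and $C$ an $A_U$-algebra over $B_U$.  A morphism $(U',C') \rightarrow (U,C)$ consists of a map $U' \rightarrow U$ and a homomorphism $C' \rightarrow C_{U'}$ of $A_{U'}$-algebras over $B_{U'}$.  The final object is $(E,B)$.  Fiber products are given by $(U_1 \times_U U_2,\ C_1 \times_C C_2)$, both entries being formed in $E$.

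\begin{definition}[{\cite[Section~5]{W}}]
  The maps $(U_i,C_i) \rightarrow (U,C)$ form a cover if, whenever we are given $V \rightarrow U$ and finitely many sections of $C$ over $V$, the map and the sections lift together to one of the $(U_i,C_i)$, locally on $V$.
\end{definition}

Write $C^k \in E$ for the $k$-th fiber power of $C$ over $U$, so that $C^0 = U$.  A map $V \rightarrow C^k$ is a map $V \rightarrow U$ together with $k$ sections of $C$ over $V$.  The definition therefore says exactly that
\begin{equation} \label{eqn:cover}
  \text{the family } \{ C_i^k \rightarrow C^k \}_i \text{ is epimorphic in } E \text{ for every } k \geq 0 .
\end{equation}
Call an object \emph{polynomial} if it has the form $(U, A_U[x_1, \ldots, x_k])$.  By the definition, every object is covered by polynomial objects, and $(U,C)$ is covered by the $(U_i, C_{U_i})$ whenever the $U_i$ cover $U$.

The functor $U \mapsto (U,B_U)$ is left exact and preserves covers.  It defines the projection $v$ from the topos of $A\Alg/B$ to $E$, with
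\begin{equation*}
  (v_\ast F)(U) = F(U,B_U), \qquad (v^\ast W)(U,C) = W(U) .
\end{equation*}
For a $B$-module $J$, let $D = \uDer_A(B,J)$ be the $v^\ast B$-module
\begin{equation*}
  D(U,C) = \Der_{A_U}(C, J_U) .
\end{equation*}
It is a sheaf.  Indeed, compatible derivations on a cover glue to a unique map $C \rightarrow J_U$ by~\eqref{eqn:cover} for $k = 1$.  This map is additive and obeys the Leibniz rule by the case $k = 2$, and it kills $A_U$ by the case $k = 0$.

\begin{lemma} \label{lem:injective}
  Let $I$ be an injective $B$-module, $N$ an object of $E$, and $k \geq 0$.  Then $(U,C) \mapsto \Hom_E(N \times C^k, I)$ is an injective sheaf of $v^\ast B$-modules, where $B(U)$ acts through the projection $N \times C^k \rightarrow U$.
\end{lemma}

Put $X = N \times B^k$ and consider the functor
\begin{equation*}
  u : A\Alg/B \rightarrow E/X, \qquad u(U,C) = N \times C^k .
\end{equation*}
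It preserves the final object and fiber products, and it preserves covers by~\eqref{eqn:cover}.  Let $e$ be the morphism of topoi given by~(a).  Since $u(W,B_W) = W \times X$ naturally in $W \in E$, we have $e^\ast v^\ast B = B_X$.  The presheaf in the statement is $e_\ast I_X$, which is injective by~(b).  \qed

\section{The bar complex}
\label{sec:bar}

For an $A$-algebra $C$ over $B$, abbreviate $\Omega_{C/A} \otimes_C B$ to $\Omega(C)$.  Thus $\bL_{B/A} = \Omega(P_\bullet)$.

Suppose first that $A \rightarrow C \rightarrow B$ are ordinary rings.  For $n \geq 0$, set
\begin{equation*}
  K_n(C) = \bigoplus_{Q_0 \rightarrow \cdots \rightarrow Q_n \rightarrow C} \Omega(Q_0) .
\end{equation*}
The sum runs over chains of $A$-algebra homomorphisms in which each $Q_i$ is one of the rings $A[x_1, \ldots, x_k]$, $k \geq 0$.  The differential is $\partial = \sum_{i=0}^n (-1)^i \partial_i$, where $\partial_i$ omits $Q_i$ from the chain, and $\partial_0$ also applies $\Omega(Q_0) \rightarrow \Omega(Q_1)$.  For $n = 0$ we read $Q_1$ as $C$, which gives an augmentation $K(C) \rightarrow \Omega(C)$.

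The module $\Omega(Q_0)$ is free on the differentials of the variables of $Q_0$, and a homomorphism $A[x_1, \ldots, x_k] \rightarrow C$ is an element of $C^k$.  Hence, naturally in $C$,
\begin{equation} \label{eqn:basis}
  K_n(C) \text{ is the free $B$-module on } \coprod_{k \geq 0} N_{n,k} \times C^k ,
\end{equation}
where $N_{n,k}$ is the set of chains $Q_0 \rightarrow \cdots \rightarrow Q_n = A[x_1, \ldots, x_k]$ with a marked variable of $Q_0$.  The set $N_{n,k}$ depends only on $A$: it is a disjoint union of finite products of the sets $A[x_1, \ldots, x_m]$.

The construction is functorial in the whole diagram $A \rightarrow C \rightarrow B$, a change of $A$ acting on the coefficients of the polynomials in a chain.  For rings in a topos we may therefore define $K(C)$ by applying it to sections and sheafifying.  Sheafification commutes with disjoint unions, finite products, free modules, free algebras, and $\Omega$.  So~\eqref{eqn:basis} holds in $E$, with $N_{n,k} \in E$, and $K(C) \rightarrow \Omega(C)$ can be computed from any presheaves of rings whose sheafification is $A \rightarrow C \rightarrow B$.  The construction commutes with restriction to $E/U$.

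\begin{lemma} \label{lem:free}
  If $C = A[S]$ for a sheaf of sets $S$ over $B$, then $K(C) \rightarrow \Omega(C)$ is a quasi-isomorphism.
\end{lemma}

Using the presheaf $V \mapsto A(V)[S(V)]$ and the exactness of sheafification, we reduce to ordinary rings.  Both $\Omega$ and, by~\eqref{eqn:basis}, each $K_n$ commute with filtered colimits, so we may assume that $C = A[x_1, \ldots, x_k]$.  Now $C$ is itself allowed in a chain.  Write $K_{-1}(C) = \Omega(C)$, and for $n \geq -1$ define $s : K_n(C) \rightarrow K_{n+1}(C)$ by appending $\mathrm{id} : C \rightarrow C$ to each chain.  Then $\partial_{n+1} s = \mathrm{id}$, and $\partial_i s = s \partial_i$ for $0 \leq i \leq n$.  So the maps $(-1)^{n+1} s$ contract the augmented complex.  \qed

\begin{lemma} \label{lem:cotangent}
  The augmentations $K(B) \leftarrow \Tot K(P_\bullet) \rightarrow \bL_{B/A}$ are quasi-isomorphisms.
\end{lemma}

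Since $K_n(P_p)$ is a first quadrant double complex, it is enough to show that its augmented rows and columns are exact.  For fixed $p$, the complex $K(P_p)$ resolves $\Omega(P_p)$ by Lemma~\ref{lem:free}.  For fixed $n$, formula~\eqref{eqn:basis} exhibits $K_n(C)$ as a functor of the underlying sheaf of sets of $C$.  This functor carries the extra degeneracy of $P_\bullet \rightarrow B$ to an extra degeneracy of $K_n(P_\bullet) \rightarrow K_n(B)$, so $K_n(P_\bullet)$ resolves $K_n(B)$.  \qed

\section{The cohomology of derivations}
\label{sec:resolution}

Choose a resolution $J \rightarrow I^\bullet$ by injective $B$-modules.  For $(U,C)$ in $A\Alg/B$, form $K(C)$ from $A_U \rightarrow C \rightarrow B_U$ in $E/U$, and put
\begin{equation*}
  \cR^\bullet(U,C) = \Hom^\bullet_{B_U}\bigl(K(C), I^\bullet_U\bigr) .
\end{equation*}
This is a complex of presheaves of $v^\ast B$-modules in degrees $\geq 0$.  Since $D(U,C) = \Hom_{B_U}(\Omega(C), J_U)$, the augmentations give a map $D \rightarrow \cR^\bullet$.  We claim that it is an injective resolution.

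By~\eqref{eqn:basis},
\begin{equation*}
  \cR^p(U,C) = \prod_{n+m=p} \ \prod_{k \geq 0} \Hom_E(N_{n,k} \times C^k, I^m) .
\end{equation*}
So $\cR^p$ is a product of the sheaves of Lemma~\ref{lem:injective}, and is therefore an injective sheaf.

Exactness is a local question, so we can check it on polynomial objects $(U,C)$.  There, $K(C)$ resolves $\Omega(C) = B_U^{\oplus k}$ by Lemma~\ref{lem:free}.  As $I^\bullet_U$ is a bounded below complex of injectives, the map $\Gamma(U, I^\bullet)^{\oplus k} \rightarrow \cR^\bullet(U,C)$ is a quasi-isomorphism.  Thus
\begin{equation*}
  H^p\bigl(\cR^\bullet(U,C)\bigr) = H^p(U,J)^{\oplus k} ,
\end{equation*}
compatibly with restriction in $U$.  For $p = 0$ this is $D(U,C)$.  For $p > 0$ each class vanishes on some cover $\{U_i\}$ of $U$, hence on the cover $\{(U_i, C_{U_i})\}$ of $(U,C)$.  This proves the claim.

We conclude that
\begin{equation*}
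  Rv_\ast D = v_\ast \cR^\bullet = \uHom^\bullet_B\bigl(K(B), I^\bullet\bigr) = R\uHom_B\bigl(K(B), J\bigr) .
\end{equation*}
Evaluating $\cR^\bullet$ on $(E,B)$ gives, in the same way, $H^p(A\Alg/B, D) = \Ext^p_B(K(B), J)$.  By Lemma~\ref{lem:cotangent} we may replace $K(B)$ with $\bL_{B/A}$, and we have proved

\begin{theorem} \label{thm:main}
  For every homomorphism $A \rightarrow B$ of commutative rings in a topos and every $B$-module $J$, there is an isomorphism
  \begin{equation*}
    Rv_\ast \uDer_A(B,J) \simeq R\uHom_B(\bL_{B/A}, J)
  \end{equation*}
  in the derived category of $B$-modules, natural in $J$.  For every $p$,
  \begin{equation*}
    H^p\bigl(A\Alg/B,\ \uDer_A(B,J)\bigr) = \Ext^p_B(\bL_{B/A}, J) .
  \end{equation*}
\end{theorem}

\begin{remark}
  The computation for free algebras, on which the earlier argument rested, is now a by-product.  Evaluating $\cR^\bullet$ on $(E,A[S])$ and applying Lemma~\ref{lem:free} gives $H^p\bigl((E,A[S]), D\bigr) = H^p(S,J)$, which vanishes for $p > 0$ if $J$ is injective.
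\end{remark}

\section{Extensions and deformations of algebras}
\label{sec:deformations}

We finish with \cite[Theorems~1--3]{W}.  The constructions are Wise's.  We shorten the verifications by viewing an algebra as a product-preserving functor, following Lawvere~\cite{Law}, and by adapting an argument that Herr gives for modules~\cite{H1}.

Let $B'$ be a square-zero $A$-algebra extension of $B$ by $J$, and let $T_{B'}(U,C)$ be the set of $A_U$-algebra lifts of $C \rightarrow B_U$ to $B'_U$.  This is a sheaf, by the argument given for $D$.  Two lifts differ by a unique derivation, and on a polynomial object a lift exists locally on $U$.  So $T_{B'}$ is a $D$-torsor.

\begin{proposition}
  The functor $B' \mapsto T_{B'}$ is an equivalence from square-zero $A$-algebra extensions of $B$ by $J$ to $D$-torsors on $A\Alg/B$.
\end{proposition}

Let $T$ be a $D$-torsor.  For $b \in B(U)^k$, write $T(b)$ for the set of sections of $T$ over the polynomial object with $x_i \mapsto b_i$.  Locally on $U$, the tuple $b$ lifts to a member of a cover that trivializes $T$.  So these sets define a $J_U^{\oplus k}$-torsor on $E/U$.  The restriction $T(b) \rightarrow \prod_i T(b_i)$ comes from a map of torsors, and is therefore bijective.  Define a sheaf $B'$ over $B$ by
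\begin{equation*}
  B'(U) = \coprod_{b \in B(U)} T(b), \qquad \text{so that} \qquad B'(U)^k = \coprod_{b \in B(U)^k} T(b) .
\end{equation*}
For $f \in A(U)[x_1, \ldots, x_k]$, restriction along $x \mapsto f$ gives an operation $f : B'(U)^k \rightarrow B'(U)$.  The variables act as the projections, and substitution of polynomials corresponds to composition of operations, because $T$ is a functor.  Every identity between polynomials thus holds in $B'$, making it an $A$-algebra over $B$.

Write $\ast$ for the torsor action.  For $t \in T(b)$ and $j \in J(U)^k$, equivariance of restriction says that
\begin{equation*}
  f(t \ast j) = f(t) \ast \sum_i \frac{\partial f}{\partial x_i}(b)\, j_i .
\end{equation*}
For $j \in J(U)$ put $\iota(j) = 0 \ast j$, and let $t \in B'(U)$ lie over $b \in B(U)$.  The cases $f = x_1 + x_2$ and $f = x_1 x_2$ give $t + \iota(j) = t \ast j$ and $t\,\iota(j) = \iota(bj)$.  Hence $\iota$ identifies the $B$-module $J$ with the kernel of the epimorphism $B' \rightarrow B$, and this kernel has square zero.

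A section $t \in T(U,C)$ gives a lift $C \rightarrow B'_U$, sending a local section $c$ to the restriction of $t$ along $x \mapsto c$.  It is a homomorphism by the definition of the operations.  The resulting map $T \rightarrow T_{B'}$ is equivariant, hence an isomorphism.  Conversely, if $T = T_{B''}$, then $T(b)$ is the set of lifts of $b$ to $B''(U)^k$, so $B' = B''$ as extensions.  Both identifications are natural.  \qed

\medskip

Now let $A' \rightarrow A$ be a surjection with kernel $\mathfrak{a}$, and let $\varphi : \mathfrak{a} \rightarrow J$ be $A'$-linear.  Let $\Def(U,C)$ be the groupoid of square-zero $A'_U$-algebra extensions $C'$ of $C$ by $J_U$ for which $A'_U \rightarrow C'$ restricts to $\varphi$ on $\mathfrak{a}_U$.

\begin{proposition}
  The fibered category $\Def$ is a gerbe on $A\Alg/B$ with band $D$.
\end{proposition}

Apply the previous proposition to each $A'_U \rightarrow C$.  It identifies $A'$-algebra extensions with torsors, compatibly with pullback, so these extensions form a stack on $A'\Alg/B$.  The inclusion of $A\Alg/B$ in $A'\Alg/B$ preserves covers and fiber products, and the condition involving $\varphi$ is local on $U$.  Hence $\Def$ is a stack.  The automorphisms of any object are given by adding elements of $\Der_{A'_U}(C,J_U) = D(U,C)$, compatibly with isomorphisms and pullback.

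It remains to find objects and isomorphisms locally, so let $C = A_U[x]$ with $x = (x_1, \ldots, x_k)$.  Extend $\varphi$ to an $A'_U[x]$-linear map $\mathfrak{a}_U[x] \rightarrow J_U$.  Then
\begin{equation*}
  C'_0 = \bigl(A'_U[x] \oplus J_U\bigr) \big/ \bigl\{ (a, -\varphi(a)) : a \in \mathfrak{a}_U[x] \bigr\} ,
\end{equation*}
with $J_U$ of square zero, is an object of $\Def(U,C)$.  If $C'$ is another, the variables lift to $C'$ locally on $U$.  The lifts give a morphism of extensions $C'_0 \rightarrow C'$, which is an isomorphism by the five lemma.  \qed

\medskip

Torsors under $D$ and gerbes with band $D$ are classified by $H^1$ and $H^2$, respectively.  In either case the class is zero exactly when there is a global section, and a gerbe with a global section is equivalent to the stack of torsors \cite[III.3.5.4, IV.3.4.2]{Gir}.  We obtain

\begin{theorem}
  Write $H^p = H^p(A\Alg/B, \uDer_A(B,J))$.  Square-zero $A$-algebra extensions of $B$ by $J$ are classified by $H^1$.  An extension splits if and only if its class is zero, and its splittings then form a torsor under $H^0 = \Der_A(B,J)$.

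  The groupoid $\Def(E,B)$ is non-empty if and only if the class of $\Def$ in $H^2$ is zero.  Its isomorphism classes then form a torsor under $H^1$, and each of its objects has automorphism group $H^0$.
\end{theorem}

\end{document}
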